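# The Query–Approximation Tradeoff for EFX, up to One Query

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the allocation of $m$ indivisible goods to $n$ agents with additive valuations, when an algorithm sees the rankings of the agents and may ask each of them for the values of $k$ goods. For any number of agents and $m\ge 2n$, we determine the best EFX approximation as a function of $k$, up to a constant factor and a single query. No deterministic algorithm with $k$ queries per agent is better than $O(m^{-1/(2k-1)})$-EFX, and $k+1$ queries suffice for $\Omega(m^{-1/(2k-1)})$-EFX. The extra query is not needed when $k=2$, when $k\ge\sqrt{\log m}$, or when $n$ is constant. We also show that $O(n+\log m)$ queries per agent preserve any full-information guarantee up to a factor $1-\varepsilon$, for any fixed $\varepsilon>0$. In particular, they suffice for $(1/\sqrt2-\varepsilon)$-EFX.

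## 1 Introduction

An allocation of indivisible goods is *envy-free up to any good* (EFX) if removing an arbitrary good from a bundle eliminates all envy towards that bundle. Whether such allocations always exist for additive valuations is open, and much work has gone into multiplicative approximations. The best guarantee for any number of agents was recently raised from $0.618$ [Amanatidis et al., 2020] to $1/\sqrt2$ [Afshinmehr et al., 2026].

These algorithms use all the values of all the agents. Filos-Ratsikas, Kalantzis and Voudouris [2026], henceforth FKV, asked what can be done with rankings and a few value queries. Their main theorem turns any full-information $\rho$-EFX algorithm into a $\rho/(2m^{1/(t+1)})$-EFX algorithm with $O(n+t\log m)$ queries per agent, for any $t\ge1$. This gives about $\rho/2$ with $O(n+\log^2m)$ queries. They also proved that $k$ queries cannot beat $O(\sqrt k\, m^{-1/(2k-1)})$, and matched this bound when both $n$ and $k$ are constant.

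For many agents the gap is wide. If $m=2n$, their main algorithm reads about half of all the values, and their algorithm for smaller budgets guarantees only $O(1/m)$, which needs no queries at all. We therefore ask:

> *For a given budget of $k$ queries per agent and an arbitrary number of agents, what is the best EFX approximation?*

### 1.1 The Model

There is a set $N=[n]$ of $n\ge2$ agents and a set $G$ of $m>n$ goods. (If $m\le n$, giving each agent at most one good is EFX.) Agent $i$ has a non-negative additive valuation $v_i$. An allocation is a partition $(X_1,\dots,X_n)$ of $G$. It is *$\alpha$-EFX*, for $\alpha\in[0,1]$, if
$$v_i(X_i)\ge\alpha\, v_i(X_j\setminus\{g\})\qquad\text{for all } i\ne j \text{ and } g\in X_j .$$

An algorithm receives, for each agent, a strict ranking of $G$ along which her values are non-increasing. It may adaptively make *value queries*, each revealing one number $v_i(g)$. Let $\alpha^*(n,m,k)$ be the supremum of the approximations guaranteed by deterministic algorithms that make at most $k$ queries per agent.

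In RoundRobin, the participating agents take turns picking their favorite remaining good. Logarithms are to base 2, and all hidden constants are absolute.

### 1.2 Our Contribution

Our main result answers the question up to one query.

**Informal Theorem 1.** *For any number of agents and $m\ge2n$, the best approximation with $k$ queries per agent is $O(m^{-1/(2k-1)})$, and $k+1$ queries achieve $\Omega(m^{-1/(2k-1)})$.*

The positive part is Theorem 3.1. Compared with the main theorem of FKV, it removes the additive $n$ from the number of queries, and it improves the exponent for a budget of $k$ queries from $O(\log m/k)$ to $1/(2k-3)$. The negative part is Theorem 3.9, which removes the factor $\sqrt k$ from their impossibility result.

The two bounds agree up to a constant factor when $k=2$, when $k\ge\sqrt{\log m}$, and when $n$ is constant (Corollary 3.10). For example, two queries per agent give $\Theta(m^{-1/3})$, however many agents there are. In the remaining cases, we do not know whether the extra query is necessary.

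We do not optimize the constant factor in this result. Our second result concerns exactly that factor.

**Informal Theorem 2.** *For any fixed $\varepsilon>0$, a full-information $\rho$-EFX algorithm yields a $(1-\varepsilon)\rho$-EFX algorithm with $O(n+\log m)$ queries per agent.*

This doubles the approximation of FKV and replaces their $\log^2m$ by $\log m$; see Theorem 4.1. The number of queries is asymptotically optimal when $n=O(\log m)$.

### 1.3 Related Work and Discussion

EFX was introduced by Caragiannis et al. [2019], and it is known to be achievable for three agents [Chaudhury et al., 2024]. The query model comes from the work of Amanatidis et al. [2021] on distortion. For distortion, optimal tradeoffs with a constant number of queries were obtained by Ebadian and Shah [2025], and Amanatidis et al. [2026] showed that logarithmically many queries give constant distortion. A separate line of work computes envy-free up to one good (EF1) allocations using queries about whole bundles [Oh et al., 2021; Dupré la Tour and Igarashi, 2026; Lin et al., 2026].

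We build on several ideas of FKV: testing an agent's favorite good against geometrically spaced ranks to decide whether she should receive a singleton, running a black box on virtual valuations, and proving impossibilities with a common ranking that has $n-1$ special goods.

Other ingredients also have precedents. Starting with one round of picks is standard for approximate EFX [Amanatidis et al., 2020]. Estimating the sum of a sorted list from few entries, together with adversary lower bounds, was studied by Fu [2011]. Locating a value threshold only between two prefixes of a ranking, as in Lemma 3.4, also appears in the voting mechanism of Amanatidis et al. [2026]. Lemma 3.5 is in the spirit of approximation algorithms for connected cake division [Arunachaleswaran et al., 2019].

## 2 Warm-up: A Constant Number of Agents

We begin with a variant of the Partition-and-RoundRobin algorithm of FKV. It tests the sum of the sampled values rather than each value separately, which saves a factor $\sqrt k$.

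**Proposition 2.1.** *For $k\ge1$ and $A=\max\{4n,\lceil m^{1/(2k-1)}\rceil\}$, we have $\alpha^*(n,m,k)\ge1/(2nA+1)$.*

*Proof.* Process the agents in order. Let $y(t)$ be the value of the current agent for her $t$-th best remaining good, or $0$ if there is none. Query $y(1)$ and $y(s)$ for $s=A,A^3,\dots,A^{2k-3}$, and put $\Gamma=\sum_s s\,y(s)$. The agent joins a set $R$ if $\Gamma>y(1)/A$, or if she is last and $R$ is empty. Otherwise, her favorite remaining good becomes her entire bundle. Finally, the agents of $R$ share the rest by RoundRobin.

An agent outside $R$ values all the goods remaining at her turn at most $Ay(1)+A^2\Gamma\le2Ay(1)$. If $|R|=1$, the member of $R$ faces only singletons.

Otherwise, every member of $R$ has $\Gamma>y(1)/A$. Her goods with ranks in $(s/2,s]$ are worth at least $s\,y(s)/2$, so those beyond rank $2n$ are worth at least $\Gamma/2$. Fewer than $n$ goods later become singletons. RoundRobin gives her at least a $1/n$ fraction of the value of the rest, after its $n$ best goods are discarded. Her bundle is thus worth at least $y(1)/(2nA)$, and any other RoundRobin bundle is worth at most $y(1)$ more to her. ∎

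The loss in $n$ arises because an agent is tested without knowing how many agents will eventually share the remaining goods. That number depends on the outcomes of all the tests.

## 3 Any Number of Agents

In this section we remove the dependence on $n$.

**Theorem 3.1.** *There is an absolute constant $c>0$ such that, for all $m>n\ge2$,*
$$\alpha^*(n,m,2)\ge c\,m^{-1/3}\qquad\text{and}\qquad \alpha^*(n,m,k)\ge c\,m^{-1/(2k-3)}\quad\text{for all }k\ge3 .$$

Fix integers $A\ge4$ and $q\ge0$ with $A^{2q+3}\ge m$, and let $\Lambda=\lceil4\log m\rceil+8$. We design an $\Omega(1/A)$-EFX algorithm, and choose $A$ and $q$ at the end.

### 3.1 Tools

**Drafts.** In a *draft* from a set $W$ of goods, the participating agents, in increasing order, each take their favorite remaining good of $W$.

**Lemma 3.2.** *Consider the drafts from $W$ by $N'$ and by $N''\subseteq N'$, where $|N'|\le|W|$. For every $i$, each good taken by $N''\cap[i]$ in the second draft is taken by $N'\cap[i]$ in the first.*

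*Proof.* We use induction on $i$. At the turn of $i\in N''$, every good available in the first draft is available in the second. Hence her choice in the second draft is either already gone in the first, or is also her choice there. ∎

Suppose that $N'$ drafts the set $H$ from $W$, and that $H\subseteq W'\subseteq W$. Then $N'$ makes the same choices from $W'$, so the lemma gives the following.

(∗) *During a draft from $W'$ by any subset of $N'$, each $i\in N'$ finds at her turn an available good that she values at least as much as every good of $W\setminus H$.*

From now on, the *heads* are the $n$ goods drafted by $N$ from $G$, and the *pool* $Q$ consists of all other goods.

**Sampling ranks.** Let $y_i(t)$ be the value of agent $i$ for her $t$-th best pool good, or $0$ if $t>|Q|$. The *grid* is the set of ranks $\{A^3,A^5,A^7,\dots\}$. Define
$$T_i(x)=\sum_{t>x}y_i(t),\qquad \Gamma_i(x)=\sum_{s\text{ in the grid},\ s\ge x}s\,y_i(s).$$
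At most $q$ grid ranks are at most $|Q|$, so $q$ queries determine the function $\Gamma_i$. For all positive integers $p$ and $x$,
$$\Gamma_i(x)\le2T_i(x/2),\qquad p\,y_i(p)\le 2T_i(p/2),\tag{1}$$
$$T_i(p)\le A^2\max\{A,x\}\,y_i(p)+A^2\Gamma_i(x).\tag{2}$$
For (1), the ranks in $(s/2,s]$ contribute at least $s\,y_i(s)/2$, and these ranges are disjoint for distinct grid ranks. For (2), the first grid rank $\sigma\ge x$ is at most $A^2\max\{A,x\}$. The ranks in $(p,\sigma]$ contribute at most $\sigma y_i(p)$. For each grid rank $s\ge\sigma$, the ranks in $(s,A^2s]$ contribute at most $A^2s\,y_i(s)$.

**Placing the pool on a line.** For each power of two $D<16m$, the *cells of order $D$* are the intervals $[(j-1)/D,j/D)$ with $j\in[D]$. We place the pool goods in $[0,1)$ and identify an interval with the goods it contains.

**Lemma 3.3.** *There is a placement at distinct points, depending only on the rankings, with the following property. Let $J$ be a set of goods that are consecutive in some agent's ranking of $Q$, let $I$ be a cell of order $D$, and let $\mu=|J|/D$. Then*

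(a) *$\mu/2-\Lambda\le|J\cap I|\le2\mu+\Lambda$;*

(b) *$|J\cap I|<t$ for every positive integer $t$ with $\mu\le2^{-\Lambda/t}$.*

*Proof.* Place the goods independently and uniformly, and let $X=|J\cap I|$. We have $\mathbb E[2^X]\le e^\mu$ and $\mathbb E[2^{-X}]\le e^{-\mu/2}$. By Markov's inequality, each side of (a) fails with probability at most $2^{-\Lambda}$. In (b) only the least admissible $t$ matters, and $\Pr[X\ge t]\le\mu^t\le2^{-\Lambda}$.

There are at most $m^3$ choices of $J$ and fewer than $32m$ cells. The total failure probability is therefore at most $96m^42^{-\Lambda}<1/2$. ∎

We fix such a placement, with no good on a cell boundary. It can be found without queries, by exhaustive search or by sampling and checking.

A cell may still contain unusually many of the most valuable goods of an agent. The next lemma detects this with few queries.

**Lemma 3.4.** *Given an agent $i$, a number $\eta\ge0$ and an order $D$, define additive functions on $Q$ by*
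$$u(g)=\min\{v_i(g),\eta\},\qquad \ell(g)=\min\{u(g),A\eta/\Lambda\}.$$
*There is a procedure $\mathrm{Probe}(i,\eta,D)$ that returns an additive function $h$ with $0\le h(g)\le\min\{2u(g),\eta\}$, and the following hold.*

(a) *Every cell $I$, of any order $D'$, satisfies $\ell(Q)/(2D')-A\eta\le\ell(I)\le2\ell(Q)/D'+A\eta$.*

(b) *Every subset $X$ of a cell of order $D$ satisfies $u(X)\le\ell(X)+h(X)+3h(Q)/D+3A\eta$.*

*If $A\ge\Lambda$, the procedure returns $h=0$, makes no queries, and does not need to know $\eta$. Otherwise, it makes $O(\Lambda/\log^2A)$ queries.*

*Proof.* The function $\ell$ is a non-negative combination of indicators of prefixes of the ranking, with total weight at most $A\eta/\Lambda$. Hence (a) follows from Lemma 3.3(a). If $A\ge\Lambda$ or $\eta=0$, then $u=\ell$ and we take $h=0$.

Otherwise, let $L=\lceil\log(\Lambda/A)\rceil$. For $j\in[L]$, put
$$\theta_j=2^{-j}\eta,\qquad t_j=\lceil A2^{j/2}\rceil,\qquad B_j=\{g\in Q:v_i(g)>\theta_j\}.$$
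Summing the geometric series gives
$$u(g)\le\ell(g)+\sum_{j:\,g\in B_j}\theta_j\qquad\text{and}\qquad\sum_{j:\,g\in B_j}\theta_j\le\min\{2u(g),\eta\}.$$

For each $j$, we find prefixes $B_j^-\subseteq B_j\subseteq B_j^+$ of the ranking. Write $W_j=B_j^+\setminus B_j^-$ for the undecided goods. First, locate $|B_j|$ among the numbers $D\Lambda,2D\Lambda,4D\Lambda,\dots$ by binary search, using $O(\log\Lambda)$ queries.

- If $|B_j|\ge D\Lambda$, this gives $|B_j^-|\ge D\Lambda$ and $|W_j|\le|B_j^-|$. By Lemma 3.3(a), a cell of order $D$ contains at most $3|B_j^-|/D$ goods of $W_j$.
- Otherwise, bisect the first $D\Lambda$ ranks until $|W_j|\le D2^{-\Lambda/t_j}$. This takes at most $\log\Lambda+\Lambda/t_j+1$ more queries. By Lemma 3.3(b), a cell of order $D$ contains at most $t_j-1\le A2^{j/2}$ goods of $W_j$.

Set $h(g)=\sum_{j:\,g\in B_j^-}\theta_j$. In any cell of order $D$, the undecided goods contribute at most
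$$3h(Q)/D+A\eta\sum_{j\ge1}2^{-j/2}\le3h(Q)/D+3A\eta,$$
which proves (b). The number of queries is $O(\log^2\Lambda+\Lambda/A)$. This is $O(\Lambda/\log^2A)$ because $4\le A<\Lambda$. ∎

**Dividing intervals.** If an additive function $h$ is at most $\eta$ on single goods, any interval $P$ can be *halved*, that is, cut between goods into two intervals each worth at least $(h(P)-\eta)/2$.

**Lemma 3.5.** *Consider a partition of $[0,1)$ into intervals, called pieces, and $r$ agents with known non-negative additive functions $h_i$, where $h_i(g)\le\zeta_i$ for all $g$. With at most $r$ further cuts, we can assign distinct pieces $P_i$ to the agents so that $h_i(P)\le2h_i(P_i)+\zeta_i$ for every agent $i$ and every resulting piece $P$.*

*Proof.* Each owner of a piece is labeled *full* or *half*. While some agent owns nothing, she selects her best piece.

- If it is unowned or has a half owner, she becomes its full owner, evicting any previous owner.
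- If it has a full owner, she halves it, the owner chooses a side, and she takes the other side. Both become half owners.

Each step either increases the number of owners, or preserves it and decreases the number of half owners. So the process ends. Each cut increases the number of owners, so there are at most $r$ cuts.

An owner's piece is cut at most once after she selects it, and the value of her best piece never increases. This gives the inequality. ∎

### 3.2 The Algorithm

The algorithm offers each agent a single good, and tests it against her share of the pool if the pool were split among the agents who have declined so far. Accepting is safe, because that number can only grow. An agent who declined early may have expected too large a share, so she is asked again at the end. We will show that a constant fraction of those who declined keep their decision.

The ranks closest to the top are tested in a separate phase. As a result, every agent takes part in only one of Phases 2 and 4, which limits the overhead to one query. On a first reading, one may assume $A\ge\Lambda$, in which case all the functions returned by Probe are zero.

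**Algorithm 1: Screen-and-Share**

**Phase 1 (screening).** Start with $S_1=\varnothing$ and no cuts. For $i=1,\dots,n$, let $d_i=|S_1|+1$, and let $D_i$ be the least power of two that is at least $d_i$. The current *pieces* are the cells of order $D_i$, subdivided at the cuts made so far. There are at most $2D_i$ of them.

Query the value $\eta_i$ of $i$ for her favorite head not yet taken. Query her grid ranks, and let $h_i=\mathrm{Probe}(i,\eta_i,D_i)$. Apply the first rule that fits.

- (1a) If $\Gamma_i(32d_i)>d_i\eta_i/A$, then $i$ joins $S_1$.
- (1b) If some piece $P$ has $h_i(P)>140A\eta_i$, then $i$ joins $S_1$ and halves $P$ according to $h_i$.
- (1c) Otherwise, $i$ takes the head.

**Phase 2 (first singletons).** Return all heads, and start with $S_2=\varnothing$. For each $i\notin S_1$ in increasing order, let $e_i=|S_1|+|S_2|+1$. Query the value $\eta_i'$ of her favorite head not yet taken in this phase, and query $y_i(2Ae_i)$. She joins $S_2$ if
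$$y_i(2Ae_i)>\eta_i'\min\{e_i,A\}/A^2 .$$
Otherwise, she takes the head as her final bundle.

Put $S=S_1\cup S_2$, $a=|S_1|$, $b=|S_2|$ and $r=a+b$. If $r=0$, add $Q$ to the bundle of agent $n$ and stop.

**Phase 3 (provisional bundles).** Let $U_0$ be the set of the $r$ heads not taken in Phase 2. Let $U$ consist of $U_0$ and the goods that $S_1$ would draft from $U_0\cup Q$. The goods of $U$ are set aside. The agents of $S$ now pick favorite remaining goods of $Q\setminus U$, as long as any are left:

- (3a) each $i\in S_2$ with $e_i<A$ picks one good;
- (3b) the agents of $S_1$ perform $A$ rounds of RoundRobin;
- (3c) each $i\in S_2$, in increasing order, picks $A$ goods in a row.

Let $F_i$ be the set picked by $i$, and let $Q'$ be the set of pool goods that are neither picked nor in $U$. Then $|F_i|\le A+1$ and $|Q\setminus Q'|\le2Ar$. For an interval $P$, write $P'=P\cap Q'$.

Let $D$ be the power of two in $[8r,16r)$. For $i\in S$, let $\zeta_i$ be her largest value for a good of $Q'$, or $0$ if $Q'$ is empty. Let $h_i'=\mathrm{Probe}(i,\zeta_i,D)$, querying $\zeta_i$ only if $A<\Lambda$.

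Apply Lemma 3.5 to the functions $h'_i$ restricted to $Q'$, starting from the cells of order $D$ subdivided at the cuts of Phase 1. This yields at most $18r$ *final pieces*, and a piece $P_i$ for each $i\in S$.

Choose distinct cells $C_i$ of order $D$, for $i\in S$, that contain no cut, no assigned piece, and at most $2A$ goods of $Q\setminus Q'$. These conditions exclude at most $2r+r+r$ cells, so the choice is possible. Set
$$Y_i=F_i\cup P_i'\cup C_i' .$$

**Phase 4 (last singletons).** The cuts of Phase 1 alone divide $[0,1)$ into *segments*. The *creator* of a segment is the agent who made the last cut that is one of its endpoints. A segment is *intact* if it consists of at most $288$ final pieces and contains at most $32A$ goods of $Q\setminus Q'$. An agent of $S_1$ is *secure* if she joined by rule (1a) with $d_i\ge r/8$, or if she is the creator of an intact segment.

For each $i\in S_1$ in increasing order, query the value $\eta_i'$ of her favorite remaining good of $U$, and query $y_i(Ar)$. Let $E_i=Ar\,y_i(Ar)+\Gamma_i(Ar)$. She *stays* if at least one of the following holds:

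- (4a) $E_i>r\eta_i'/A$;
- (4b) $h_i'(P')>A\eta_i'$ for some final piece $P$;
- (4c) she is secure and $\eta_i'\le\eta_i$.

Otherwise, she takes that good of $U$ as her final bundle.

**Output.** Let $R$ consist of $S_2$ and the agents who stay. The unallocated goods are partitioned into at most $21r$ *parts*: the single goods left in $U$, the sets $F_j$, and the sets $P'$ for final pieces $P$. Give each $i\in R$ the three parts of $Y_i$, and deal the other parts to $R$ as evenly as possible.

### 3.3 Analysis

By (∗), every pool good is worth at most $\eta_i$ to agent $i$. By Lemma 3.2, $\eta_i'\ge\eta_i$ for $i\notin S_1$. For $r\ge1$, we also have:

(∗∗) *Every agent $i$ values each good contained in a part at most $\eta_i'$.*

For $i\notin S_1$, this holds because the heads in $U_0$ were available at her turn in Phase 2. For $i\in S_1$, the goods left in $U$ were available at her turn in Phase 4, and (∗) covers $Q\setminus U$.

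The next three lemmas assume $r\ge1$. The first shows that the provisional bundles are large.

**Lemma 3.6.** *For every $i\in S$ and every final piece $P$, we have $v_i(P')=O(v_i(Y_i))$. For every $i\in S_1$, we also have $T_i(2r)=O(r\,v_i(Y_i))$.*

*Proof.* Let $\ell$ be the function of Lemma 3.4 for the call $\mathrm{Probe}(i,\zeta_i,D)$, and let $\kappa_i=\max_Ph_i'(P')$ over the final pieces. Then $h_i'(Q)\le18r\kappa_i+2Ar\zeta_i$. Since $D\ge8r$ and the goods of $Q'$ are worth at most $\zeta_i$, Lemma 3.4 gives
$$v_i(P')\le2\ell(Q)/D+8\kappa_i+5A\zeta_i.\tag{3}$$
Each term on the right is $O(v_i(Y_i))$:

- If $Q'\neq\varnothing$, agent $i$ made at least $A$ picks while $Q'$ was available. Hence $A\zeta_i\le v_i(F_i)$.
- By Lemma 3.5, $\kappa_i\le2h_i'(P_i')+\zeta_i\le4v_i(P_i')+\zeta_i$.
- By Lemma 3.4(a) and the choice of $C_i$, we have $\ell(Q)/(2D)\le\ell(C_i)+A\zeta_i\le v_i(C_i')+3A\zeta_i$.

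Now let $i\in S_1$. For each $j\in S$, let $F_j^-$ be $F_j$ without its first pick. We have
$$v_i(F_j^-)\le v_i(F_i).\tag{4}$$
For $j\in S_1$, this is the usual property of RoundRobin. For $j\in S_2$, the set $F_j^-$ has at most $A$ goods, all picked after $i$ completed her $A$ picks.

The sets $F_j^-$ and $P'$ cover $Q$, except for at most $2r$ goods, namely the first picks and $Q\cap U$. There are at most $19r$ such sets, each worth $O(v_i(Y_i))$. This proves the second claim. ∎

**Lemma 3.7.** *Every $i\in R$ has $v_i(Y_i)=\Omega(\eta_i'/A)$. Every $i\in S_2$ has $v_i(F_i)\ge\eta_i'\min\{e_i,A\}/A$.*

*Proof.* Let $i\in S_2$. Since $y_i(2Ae_i)>0$, the pool has at least $2Ae_i$ goods. When $i$ finishes step (3c), the number of pool goods set aside or picked is at most
$$a+A+Aa+A(e_i-a)\le2Ae_i,$$
where we used $a\le e_i-1$. Thus she makes all $A$ of these picks, and each is worth at least $y_i(2Ae_i)$. The test of Phase 2 gives the claim.

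Now let $i\in S_1$ stay. Under (4a), inequality (1) and $A\ge4$ give $r\eta_i'/A<E_i\le4T_i(2r)$. Under (4b), some final piece has $v_i(P')>A\eta_i'/2$. In both cases, Lemma 3.6 applies.

Under (4c), it suffices to show $v_i(Y_i)=\Omega(\eta_i/A)$. If $i$ joined by (1a) with $d_i\ge r/8$, then (1) gives
$$T_i(2r)\ge T_i(16d_i)\ge\Gamma_i(32d_i)/2\ge r\eta_i/(16A).$$
If $i$ created an intact segment, that segment contains one side of the piece she halved. As $h_i\le2v_i$, the segment is worth at least $(140A-1)\eta_i/4\ge34A\eta_i$ to her. Its goods in $Q'$ are then worth at least $2A\eta_i$, so some final piece has $v_i(P')\ge A\eta_i/144$. Again, Lemma 3.6 applies in both cases. ∎

The third lemma shows that Phase 4 leaves enough agents to share the parts.

**Lemma 3.8.** *$|R|\ge r/16$.*

*Proof.* If $b>a$, then $|R|\ge b\ge r/2$. Assume $b\le a$, so that $r\le2a$. We first show that at least $a/8$ agents are secure.

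If at least $a/2$ agents joined by (1a), then at least $a/4$ of them have $d_i\ge a/4\ge r/8$, and these are secure.

Otherwise, there are more than $a/2$ segments. There are at most $36a$ final pieces, so fewer than $a/8$ segments contain more than $288$ of them. Likewise, $|Q\setminus Q'|\le4Aa$, so fewer than $a/8$ segments contain more than $32A$ goods of this set. At least $a/4$ segments are therefore intact. Each agent creates at most two segments, so at least $a/8$ agents are secure.

A secure agent who does not stay takes a good of $U$ that is worth more than $\eta_i$ to her. This good must be a head that was taken in Phase 1 but not in Phase 2. By Lemma 3.2, the $n-a-b$ heads taken in Phase 2 are among the $n-a$ heads taken in Phase 1. So there are only $b$ such goods, and
$$|R|\ge b+(a/8-b)\ge r/16.\qquad∎$$

*Proof of Theorem 3.1.* We show that the output $(X_i)_{i\in N}$ is $\Omega(1/A)$-EFX, count the queries, and then set the parameters.

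First consider an agent $i$ who takes a head in Phase 2. She failed (1a) and the test of Phase 2, and $d_i\le e_i$. Applying (2) with $p=2Ae_i$ and $x=32d_i$ gives
$$v_i(Q)\le2Ae_i\eta_i'+\max\{A,32e_i\}\min\{e_i,A\}\,\eta_i'+Ad_i\eta_i\le35Ae_i\eta_i'.\tag{5}$$
If $r=0$, then $e_i=1$ for all $i$, and the head of agent $n$ was available to everyone. Hence $v_i(X_n)\le(35A+1)v_i(X_i)$, and all other bundles are singletons.

Let $r\ge1$. Agents outside $R$ hold singletons. By Lemma 3.8, every bundle of an agent in $R$ consists of $O(1)$ parts. It thus suffices to show that every agent $i$ values every part at $O(A\,v_i(X_i))$.

If $i\notin R$, then $v_i(X_i)=\eta_i'$. By (∗∗), the single goods and the sets $F_j$ are worth at most $(A+1)\eta_i'$ to her. Only the sets $P'$ remain in the first two cases below.

**Case 1: $i$ takes a head in Phase 2.** Since $D\ge D_i$, every final piece $P$ lies within a piece that $i$ examined in Phase 1. She failed (1b), so $h_i(P)\le140A\eta_i$ and $h_i(Q)/D_i\le280A\eta_i$.

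Apply Lemma 3.4 to her Phase 1 call, using part (b) at order $D_i$ and part (a) at order $D$. With (5), $e_i\le2r$ and $D\ge8r$, we obtain
$$v_i(P)\le2v_i(Q)/D+O(A\eta_i)=O(A\eta_i').$$

**Case 2: $i$ takes a good in Phase 4.** We have $\zeta_i\le\eta_i'$ by (∗∗), and $\kappa_i\le A\eta_i'$ because (4b) failed. Inequality (2) with $p=x=Ar$ gives $T_i(Ar)\le A^2E_i$. As (4a) failed, the function $\ell$ in (3) satisfies
$$\ell(Q)\le Ar\zeta_i+T_i(Ar)\le2Ar\eta_i'.$$
Hence (3) gives $v_i(P')=O(A\eta_i')$.

**Case 3: $i\in R$.** The sets $P'$ are handled by Lemma 3.6, and the single goods by (∗∗) and Lemma 3.7. For a set $F_j$, there are three possibilities.

- If $i\in S_1$, then (4) gives $v_i(F_j)\le\eta_i'+v_i(F_i)$.
- If $i\in S_2$ and $e_i\ge A$, then Lemma 3.7 gives $v_i(F_j)\le(A+1)\eta_i'\le(A+1)v_i(F_i)$.
- If $i\in S_2$ and $e_i<A$, then at most one good of $F_j$ was picked before her pick in step (3a). Hence $v_i(F_j)\le\eta_i'+(A+1)v_i(F_i)$.

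By Lemma 3.7, each of these bounds is $O(A\,v_i(Y_i))$. The allocation is therefore $\Omega(1/A)$-EFX.

**Number of queries.** Apart from the calls to Probe and the query for $\zeta_i$, an agent answers at most $q+1$ queries in Phase 1, and two more in either Phase 2 or Phase 4. The total is at most $q+3$ if $A\ge\Lambda$, and $q+3+O(\Lambda/\log^2A)$ otherwise.

If $q=0$ and $A\ge\Lambda$, then $\Gamma_i$ and $h_i$ vanish, so $S_1$ is empty whatever the values $\eta_i$ are. Phase 1 then needs no queries, and the total is two.

**Parameters.** For $k=2$, take $q=0$ and $A=\max\{\lceil m^{1/3}\rceil,\Lambda\}=O(m^{1/3})$.

For $k\ge3$, let $A_0=m^{1/(2k-3)}$ and $A=\lceil KA_0\rceil$, where $K\ge4$ is an absolute constant. If $A\ge\Lambda$, take $q=k-3$. Otherwise, take the least admissible $q$, which satisfies $q\le\log m/(2\log A)$. Since $k=\log m/(2\log A_0)+3/2$, we get
$$k-(q+3)\ge\frac{\log m}{2}\left(\frac1{\log A_0}-\frac1{\log A}\right)-\frac32\ge\frac{\log K\,\log m}{2\log^2A}-\frac32 .$$
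Here $\Lambda=O(\log m)$, and $\Lambda/\log^2A=\Omega(1)$ because $A<\Lambda$. For sufficiently large $K$, the right-hand side therefore covers the remaining $O(\Lambda/\log^2A)$ queries. In both cases $A=O(m^{1/(2k-3)})$. ∎

### 3.4 An Impossibility Result

We next show that $k$ queries cannot beat the guarantee that Theorem 3.1 obtains with $k+1$.

**Theorem 3.9.** *For all $m>n\ge2$ and $k\ge1$, we have $\alpha^*(n,m,k)\le3(m-n+1)^{-1/(2k-1)}$.*

*Proof.* Let $M=m-n+1$ and $A=M^{1/(2k-1)}$. We may assume $A>3$. All agents rank the *top* goods $g_1,\dots,g_{n-1}$ first, in this order, followed by the *tail* goods $1,\dots,M$. Answer queries with $1$ for a top good, and with $f(t)=1/(kAt)$ for the tail good $t$. After the algorithm stops, we change the unqueried values of one agent, consistently with her ranking.

**Case 1: Some top good lies in a bundle with at least two goods.** Some agent holds no top good. Lower her value for each tail good $t$ to $f(t')$, where $t'$ is her first queried tail good with $t'\ge t$, or to $0$ if there is none. She then values the whole tail at most $\sum_{t'}t'f(t')\le1/A$. She values the bundle in question at least $1$ after a suitable good is removed. The approximation is at most $1/A$.

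**Case 2: Every top good is a singleton bundle.** One agent holds the entire tail. Consider the holder of $g_{n-1}$. Let $t_1<\dots<t_p$ be her queried tail goods, and put $t_{p+1}=M$. Let $x=1$ if $p<k$, and $x=f(t_1)$ if $p=k$. In the latter case, she was not queried about any top good.

Give her value $x$ for $g_{n-1}$ and for the tail goods before $t_1$. Give her value $f(t_j)$ for the goods in $[t_j,t_{j+1})$, and leave all other values unchanged. She values her own bundle at $x$, and the tail without its last good at
$$W=(t_1-1)x+\frac1{kA}\sum_{j=1}^p\left(\frac{t_{j+1}}{t_j}-1\right).$$
By the AM–GM inequality, padding with ratios equal to $1$, the sum is at least $p'\big((M/t_1)^{1/p'}-1\big)$ for every integer $p'\ge\max\{p,1\}$.

- If $p<k$ and $t_1\ge A$, then $W/x\ge A-1$.
- If $p<k$ and $t_1<A$, then $p\ge1$, $k\ge2$ and $M/t_1>A^{2k-2}$. Hence $W/x\ge\frac{k-1}{kA}(A^2-1)\ge(A-1)/2$.
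- If $p=k$, then $W/x\ge t_1(M/t_1)^{1/k}-1\ge M^{1/k}-1\ge A-1$.

The approximation is thus at most $2/(A-1)\le3/A$. ∎

**Corollary 3.10.** *Let $m\ge2n$. For every $k\ge1$,*
$$\alpha^*(n,m,k)=O\big(m^{-1/(2k-1)}\big)\qquad\text{and}\qquad\alpha^*(n,m,k+1)=\Omega\big(m^{-1/(2k-1)}\big).$$
*Moreover, $\alpha^*(n,m,k)=\Theta(m^{-1/(2k-1)})$ if $k=2$, if $k\ge\sqrt{\log m}$, or if $n=O(1)$.*

*Proof.* Combine Theorems 3.1 and 3.9 with Proposition 2.1. For $k\ge\sqrt{\log m}$, note that $m^{1/(2k-3)-1/(2k-1)}=O(1)$. ∎

## 4 Preserving the Full-Information Approximation

We now return to the black-box approach of FKV. The new step is to group the low-ranked goods into packets whose values are nearly equal for every agent. It then suffices to estimate the total value of these goods, and the binary searches are confined to a short list.

**Theorem 4.1.** *Let $\rho\in[1/2,1]$, and suppose that a full-information algorithm computes $\rho$-EFX allocations for all additive instances with $n$ agents. For every $\varepsilon\in(0,1/2]$, a $(1-\varepsilon)\rho$-EFX allocation can be computed with*
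$$n+O\big(\varepsilon^{-1}(\log m+\log^2(n/\varepsilon))\big)$$
*queries per agent.*

*Proof.* Put
$$\delta=\varepsilon/16,\qquad D=\lceil n/\delta\rceil,\qquad\lambda=\ln(4nmD),\qquad t=\lceil nD^2\lambda/\delta^2\rceil .$$
Let $B$ be the set of goods that some agent ranks among her first $n+t$, and let $Z=G\setminus B$. For the analysis, let $n\tau_i$ be the total value of agent $i$ for the goods she ranks in positions $n,\dots,m$. Then $v_i(Z)\le n\tau_i$, and each good of $Z$ is worth at most $n\tau_i/t$ to her.

**Packets.** Assign each good of $Z$ independently and uniformly to one of $D$ packets $Z_1,\dots,Z_D$. By Hoeffding's inequality and a union bound, with positive probability the following holds for every packet and every prefix $J$ of every agent's ranking of $Z$:
$$\big|\,|J\cap Z_p|-|J|/D\,\big|\le\sqrt{|J|\lambda}\le\delta|J|/D+D\lambda/\delta .$$
Fix such a partition, which requires no queries. Writing $v_i$ on $Z$ as a non-negative combination of prefix indicators, we get
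$$\big|v_i(Z_p)-v_i(Z)/D\big|\le\delta v_i(Z)/D+\delta\tau_i/D.\tag{6}$$

**Virtual valuations.** The *items* are the goods of $B$ and the packets. We define an additive valuation $w_i$ on the items.

Let $y(x)$ be the value of $i$ for her $\lceil x\rceil$-th best good of $Z$, or $0$ if there is none. With $O(\delta^{-1}\log m)$ queries, compute
$$V_i=y(1)+\sum_{j\ge0}\delta(1+\delta)^j\,y\big((1+\delta)^{j+1}\big).$$
This is a lower Riemann sum for $\int_0^\infty y=v_i(Z)$, and the corresponding upper sum is at most $(1+\delta)V_i$. Set $w_i(Z_p)=V_i/D$, which is at most $\delta\tau_i$.

Query the first $n$ goods of agent $i$, and let $w_i=v_i$ on them. Let $c_i\le n\tau_i$ be the last of these values. Consider the thresholds $c_i(1+\delta)^{-j}$ for $j\ge1$, up to the first one that is at most $\delta c_i/(n|B|)$. Using one binary search in $B$ per threshold, round each other good of $B$ down to the nearest threshold, or to $0$ if it lies below all of them. Then, for $g\in B$,
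$$w_i(g)\le v_i(g)\le(1+\delta)w_i(g)+\delta\tau_i/|B| .$$

These searches use $O(\delta^{-1}\log^2(n|B|/\delta))$ queries. Since $|B|\le n(n+t)$, we have $\log(n|B|/\delta)=O(\log(n/\delta)+\log\log m)$, which gives the stated query bound.

Combining the estimates with (6), every set $X$ of items satisfies
$$(1-\delta)w_i(X)-\delta\tau_i\le v_i(X)\le(1+\delta)^2w_i(X)+2\delta\tau_i.\tag{7}$$

**Approximation.** Run the full-information algorithm on the items, and give each agent the goods contained in her items. Fix an agent $i$, and let $z=w_i(X_i)$.

Remove one item from each other non-empty bundle. By $\rho$-EFX and $\rho\ge1/2$, all the remaining items together have virtual value at most $2nz$. Putting back the removed packets adds at most $n\delta\tau_i$. The resulting set misses at most $n-1$ goods, so its true value is at least $n\tau_i$. By (7),
$$n\tau_i\le(1+\delta)^2(2nz+n\delta\tau_i)+2\delta\tau_i .$$
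As $\delta\le1/32$, this implies $\tau_i\le3z$. Hence $v_i(X_i)\ge(1-4\delta)z$.

Finally, let $j\ne i$ and let $g$ be a good given to $j$. The other goods of $j$ are covered by her items other than the one containing $g$, together with at most one packet. These items have virtual value at most $z/\rho+\delta\tau_i$. Thus (7) gives
$$v_i(X_j\setminus\{g\})\le(1+\delta)^2(z/\rho+3\delta z)+6\delta z\le(1+12\delta)z/\rho .$$
The approximation is at least $\rho(1-4\delta)/(1+12\delta)\ge(1-\varepsilon)\rho$. ∎

For non-negative additive valuations, complete $1/\sqrt2$-EFX allocations exist for any number of agents [Afshinmehr et al., 2026], and complete EFX allocations exist for up to three agents [Chaudhury et al., 2024]. Theorems 4.1 and 3.9 therefore give the following.

**Corollary 4.2.** *Fix $\varepsilon\in(0,1/2]$. A $(1/\sqrt2-\varepsilon)$-EFX allocation can be computed with $O(n+\log m)$ queries per agent. For at most three agents, $\Theta(\log m)$ queries per agent are necessary and sufficient for $(1-\varepsilon)$-EFX.*

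## 5 Future Directions

The main question we leave open is whether $\alpha^*(n,m,k)=\Theta(m^{-1/(2k-1)})$ for all $k$ and all $m\ge2n$. The first unresolved case is $k=3$ with many agents, where the answer lies between $m^{-1/3}$ and $m^{-1/5}$, up to constant factors. Our extra query is spent on learning how many agents will share the pool. The impossibility result uses identical rankings, and a stronger one might exploit disagreement among the agents about the heads.

It is also open whether the additive $n$ in Theorem 4.1 can be removed, and what the tradeoff is when $m-n$ is much smaller than $n$. Finally, Theorem 3.9 concerns deterministic algorithms. Randomized algorithms that may fail with small probability could have a different tradeoff.
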